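\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.5cm,top=3.1cm,right=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\dima}{dim_A}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\title[Hardy--Sobolev inequalities]{From the inequality of Poincar\'e
to those of Hardy and Sobolev}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Hardy--Sobolev inequality, Assouad dimension, dyadic cubes}
\subjclass[2020]{35A23 (26D15, 46E35)}

\begin{abstract}
We give a short proof of the theorem of Lehrb\"ack and V\"ah\"akangas which
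characterizes global Hardy--Sobolev inequalities by the Assouad dimension,
and of its weighted version with all endpoint exponents. The proof rests on a
telescoping sum over dyadic cubes and on the unweighted $L^1$-Poincar\'e
inequality in a cube.
\end{abstract}
\maketitle

\section{Introduction}

Let $E\subset\R^n$ be a non-empty closed set and write
$\delta(x)=\dist(x,E)$. The \emph{global $(q,p,\beta)$-Hardy--Sobolev
inequality} for $E$ is the statement that
\begin{equation}\label{e.hs}
\biggl(\int_{\R^n}|f|^q\,\delta^{s-n}\,dx\biggr)^{1/q}
\le C\biggl(\int_{\R^n}|\nabla f|^p\,\delta^\beta\,dx\biggr)^{1/p},
\qquad s=\frac qp(n-p+\beta),
\end{equation}
with one constant $C$ for all $f\in C_0^\infty(\R^n)$. At $q=p$ this is a
weighted Hardy inequality, and at $q=p^*=np/(n-p)$, $\beta=0$, it is the
Sobolev inequality. Lehrb\"ack and V\"ah\"akangas
\cite[Theorem~1.1]{LV} proved that for $\beta=0$ and $q<p^*$ its validity is
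decided by the Assouad dimension of $E$.

\begin{thm}\label{t.char}
Suppose that $1\le p<n$ and $p\le q<p^*$. A non-empty closed set
$E\subset\R^n$ satisfies the global $(q,p,0)$-Hardy--Sobolev inequality
if and only if $\dima(E)<\frac qp(n-p)$.
\end{thm}

The sufficiency is a special case of their weighted result
\cite[Theorem~5.1]{LV}, which includes $p=1$, $q=p$ and $q=p^*$, and which
puts no upper bound on $\beta$ when $\dima(E)<n-1$. The purpose of this paper
is to prove both theorems, in full, by a simpler method.

In Section~\ref{s.dec} we dominate $|f|$ by a sum $\sum_Q a_Q\chi_Q$ over
dyadic cubes. Each $a_Q$ is the height of a truncation of $|f|$ in $Q$, and
the gradients of these truncations live on disjoint sets. For $p=1$, the
triangle inequality then reduces \eqref{e.hs} to an estimate in a single cube,
and this is supplied by the ordinary Poincar\'e inequality. The details are in
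Section~\ref{s.suff}, see Theorem~\ref{t.suff}; the two facts that we need
about the Assouad dimension are proved in Section~\ref{s.dim}. Necessary
conditions are the subject of Section~\ref{s.nec}, where it also turns out that
porosity can be dropped from the hypotheses of \cite[Theorem~6.2]{LV}.
The results of \cite{LV} on thick complements and on the dimensional dichotomy
are not considered here.

Let us compare this with the earlier proofs. The argument in \cite{LV} follows
Horiuchi \cite{H}. It passes through a weighted isoperimetric inequality, and
uses Sard's theorem, the coarea formula, the Besicovitch covering theorem,
$A_1$-weights, and bounds for the area of the level sets of $\delta$. The last
of these come from a characterization of Horiuchi's property $P(s)$. The
necessity relies on Gehring's lemma. A second proof is due to Dyda, Ihnatsyeva,
Lehrb\"ack, Tuominen and V\"ah\"akangas \cite{DILTV}; see also the monograph
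\cite{KLV}. It is based on $A_p$-weights and two-weight theorems for Riesz
potentials, and it requires $p>1$ and $\dima(E)<n-\beta/(p-1)$. It therefore
misses large $\beta$, although it gives additional cases when $\beta>0$ and
$\dima(E)\ge n-1$. For $p=1$ and $\beta\le0$ one can also appeal to Sobolev
inequalities for measures, of the kind found by Maz'ya \cite{M} and by Meyers
and Ziemer \cite{MZ}; see \cite{HL,MPW,BMOPR}. The weight on the gradient is
then a constant or a power of a maximal function, so it cannot vanish on $E$
as $\delta^\beta$ does for $\beta>0$. None of the tools in this paragraph is
used below.

Several ideas are borrowed. Lemma~\ref{l.dec} is a version for functions of
Gustin's boxing inequality \cite{G}; a dyadic version for sets is combined with
the coarea formula in \cite{SSS}. Truncations with disjoint gradients go back to
Maz'ya \cite{M}, and decompositions by dyadic medians are familiar from Lerner
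\cite{L}. The closest earlier device is that of Weigt \cite{W1,W2}, who attaches
disjoint intervals of levels to nested dyadic cubes in his work on maximal
functions. The idea of discarding a thin neighborhood of $E$ when $\beta>0$ is
Horiuchi's; here it is carried out with a cut-off function, so that only the
volume of the neighborhood matters. The passage from $p=1$ to $p>1$ and the test
functions of Section~\ref{s.nec} are the same as in \cite{LV}.

\subsection*{Notation}
We always have $n\ge2$, and $E$ and $\delta$ are as above. Negative powers of
$\delta$ equal $+\infty$ on $E$, and $0\cdot\infty=0$. Cubes are half-open and
parallel to the axes, $\ell(Q)$ is the side length of $Q$, and $\D$ is the family
of all dyadic cubes. We write $t_+=\max\{t,0\}$ and fix
\[
\theta=2^{-n-1}.
\]
The constants, including those implicit in $\lesssim$, may depend on $n$, $E$ and
the exponents, but not on functions, cubes or balls.

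We use two textbook facts about a Lipschitz function $v$ in a cube $Q$; see
\cite[Section~7.4 and (7.45)]{GT}. First, for $a\ge0$ and $b\in\R$ the truncation
$\min\{(v-b)_+,a\}$ has the gradient $\chi_{\{b<v<b+a\}}\nabla v$ almost
everywhere. Second, if $\bar v$ is the mean of $v$ over $Q$, then
\begin{equation}\label{e.poincare}
\int_Q|v-\bar v|\,dx\le C_n\,\ell(Q)\int_Q|\nabla v|\,dx .
\end{equation}

\section{Decomposition}\label{s.dec}

The set $E$ plays no role in this section.

\begin{lem}\label{l.dec}
Let $f\ge0$ be a compactly supported Lipschitz function in $\R^n$. There are
numbers $a_Q\ge0$ and Lipschitz functions $u_Q\colon Q\to[0,a_Q]$, $Q\in\D$,
such that
\begin{itemize}
\item[(A)] $f\le\sum_{Q\in\D}a_Q\chi_Q$ everywhere;
\item[(B)] $\sum_{Q\in\D}|\nabla u_Q|\chi_Q\le|\nabla f|$ almost everywhere;
\item[(C)] $|\{u_Q=0\}|\ge\frac12|Q|$ and $|\{u_Q=a_Q\}|\ge\theta|Q|$ for each
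$Q\in\D$.
\end{itemize}
\end{lem}

\begin{proof}
Let $m_Q$ be the largest $t\ge0$ for which $|Q\cap\{f\ge t\}|\ge\theta|Q|$. It
exists because this measure is left-continuous in $t$, equals $|Q|$ at $t=0$ and
vanishes for large $t$. Then
\begin{equation}\label{e.quantile}
|Q\cap\{f>m_Q\}|\le\theta|Q|\le|Q\cap\{f\ge m_Q\}|,
\end{equation}
and $m_Q=0$ as soon as $\theta|Q|>|\supp f|$. Define
\[
M_Q=\max_{P\in\D,\ P\supsetneq Q}m_P,\qquad a_Q=(m_Q-M_Q)_+,\qquad
u_Q=\min\{(f-M_Q)_+,a_Q\}\quad\text{in }Q.
\]

(A) Fix $x$, and let $Q_k$, $k\in\Z$, be the dyadic cube of side length $2^{-k}$
containing $x$. We have
$M_{Q_{k+1}}=\max\{M_{Q_k},m_{Q_k}\}=M_{Q_k}+a_{Q_k}$, and $M_{Q_k}=0$ when $Q_k$
is large. Hence
\[
\sum_{j\le k}a_{Q_j}=M_{Q_{k+1}}\ge m_{Q_k}\ge\inf_{Q_k}f,
\]
and the right-hand side tends to $f(x)$ as $k\to\infty$.

(B) Almost everywhere in $Q$ we have $\nabla u_Q=\chi_{F_Q}\nabla f$, where
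$F_Q=Q\cap\{M_Q<f<m_Q\}$. These sets are pairwise disjoint. Indeed, two dyadic
cubes are disjoint or nested, and if $Q\subsetneq P$, then $f>M_Q\ge m_P$ in
$F_Q$, whereas $f<m_P$ in $F_P$.

(C) We have $u_Q=a_Q$ where $f\ge m_Q$, so the second bound follows from
\eqref{e.quantile}. If $P$ is the parent of $Q$, then
$\{u_Q>0\}\subset P\cap\{f>m_P\}$. By \eqref{e.quantile}, this set has measure at
most $\theta|P|=\frac12|Q|$.
\end{proof}

\section{Assouad dimension and the Aikawa condition}\label{s.dim}

The \emph{Assouad dimension} $\dima(E)$ is the infimum of the numbers
$\lambda\ge0$ for which there is a constant $C$ such that $E\cap B(x,R)$ can be
covered by at most $C(R/r)^\lambda$ balls of radius $r$ whenever $x\in E$ and
$0<r<R$. (The restriction $R<\diam(E)$ made in \cite{LV} gives the same number,
since a set of diameter $0<d<\infty$ is covered by a bounded number of balls of
radius $d/2$ centered in it.) A ball is covered by a bounded number of dyadic cubes
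of comparable size, and conversely. Thus we may equally well require that each
$Q\in\D$ has, for all $k\ge0$, at most $C2^{k\lambda}$ dyadic subcubes of side
length $2^{-k}\ell(Q)$ that meet $E$. In particular $\dima(E)\le n$.

If $\lambda>\dima(E)$, then
\begin{equation}\label{e.volume}
|\{x\in Q:\delta(x)<t\ell(Q)\}|\lesssim t^{n-\lambda}|Q|
\qquad\text{for all cubes $Q$ and all }0<t\le1 .
\end{equation}
To see this, cover $E\cap3Q$ by at most $Ct^{-\lambda}$ balls of radius $t\ell(Q)$
and double their radii. It follows that $|E|=0$ if $\dima(E)<n$.

For a cube $Q$ we set
\[
\rho(Q)=\max\{\ell(Q),\dist(Q,E)\}.
\]
If $x\in Q$ and $0<t\le1$, then clearly
\begin{equation}\label{e.rho}
\delta(x)\le(1+\sqrt n)\rho(Q),\qquad\text{and}\qquad
\delta(x)\ge t\ell(Q)\ \Longrightarrow\ \delta(x)\ge t\rho(Q).
\end{equation}

The next two lemmas connect the dimension with the integral condition of Aikawa
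\cite{A}. Both statements are known, cf.\ \cite[Section~3]{LV}, and we prove them
directly.

\begin{lem}\label{l.mass}
If $s>\dima(E)$, then $\int_Q\delta^{s-n}\,dx\lesssim\ell(Q)^n\rho(Q)^{s-n}$ for
all cubes $Q$.
\end{lem}

\begin{proof}
Write $\ell=\ell(Q)$. The claim follows from \eqref{e.rho} if $s\ge n$, so let
$s<n$. Then \eqref{e.rho} bounds the integral over $Q\cap\{\delta\ge\ell\}$. If the
rest of $Q$ is non-empty, then $\rho(Q)=\ell$. Since $|E|=0$, estimate
\eqref{e.volume} with $\dima(E)<\lambda<s$ gives
\[
\int_{Q\cap\{\delta<\ell\}}\delta^{s-n}\,dx
\lesssim\sum_{k=0}^\infty(2^{-k}\ell)^{s-n}\,2^{-k(n-\lambda)}\ell^n
\lesssim\ell^s.\qedhere
\]
\end{proof}

The converse is needed only in Section~\ref{s.nec}. In place of Gehring's lemma we
use the standard observation that a positive series converges geometrically if each
tail is bounded by a fixed multiple of its first term.

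\begin{lem}\label{l.improve}
Let $0<s<n$. If $\int_{B(x,r)}\delta^{s-n}\,dy\lesssim r^s$ for all $x\in E$ and
$r>0$, then $\dima(E)<s$.
\end{lem}

\begin{proof}
Let $\D_E$ consist of the dyadic cubes that meet $E$. If $y\in P\in\D_E$, then
$\ell(P)\ge\delta(y)/\sqrt n$. Summing a geometric series, we get
$\sum_{P\in\D_E}\ell(P)^{s-n}\chi_P\lesssim\delta^{s-n}$. Integration over $Q$ and
the hypothesis yield a constant $K>1$ such that
\begin{equation}\label{e.packing}
\sum_{P\in\D_E,\ P\subset Q}\ell(P)^s\le K\ell(Q)^s
\qquad\text{for all }Q\in\D_E .
\end{equation}
We may take $K$ so large that $1-1/K=2^{-\eta}$ with $0<\eta<s$.

Fix $Q\in\D_E$, let $N_k$ be the number of its subcubes in $\D_E$ of side length
$2^{-k}\ell(Q)$, and put $T_k=\sum_{j\ge k}2^{-js}N_j$. Applying \eqref{e.packing}
to each of these $N_k$ cubes gives $T_k\le K2^{-ks}N_k$. Hence $T_0\le K$ and
\[
T_{k+1}=T_k-2^{-ks}N_k\le2^{-\eta}T_k .
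\]
Therefore $N_k\le2^{ks}T_k\le K2^{k(s-\eta)}$, and so $\dima(E)\le s-\eta$.
\end{proof}

\section{Sufficient conditions}\label{s.suff}

The following is \cite[Theorem~5.1]{LV}. The porosity of $E$, which is assumed
there, will not be used.

\begin{thm}\label{t.suff}
Let $1\le p<n$, $p\le q\le p^*$ and $\beta\in\R$, and suppose that
\[
\dima(E)<s=\frac qp(n-p+\beta).
\]
If $\dima(E)\ge n-1$, suppose also that
\begin{equation}\label{e.extra}
\beta\le\frac{(p-1)(qp+np-nq)}{qp+p-q}.
\end{equation}
Then \eqref{e.hs} holds for all compactly supported Lipschitz functions $f$ in
$\R^n$.
\end{thm}

For $p=1$ condition \eqref{e.extra} reads $\beta\le0$. We first deduce the theorem
from an estimate in one cube, which is proved immediately afterwards.

\begin{lem}\label{l.cube}
Suppose that $\beta\le0$ or $\dima(E)<n-1$. Let $Q$ be a cube and let
$u\colon Q\to[0,a]$ be a Lipschitz function with $|\{u=0\}|\ge\frac12|Q|$ and
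$|\{u=a\}|\ge\theta|Q|$. Then
\[
a\,\ell(Q)^{n-1}\rho(Q)^\beta\lesssim\int_Q|\nabla u|\,\delta^\beta\,dx .
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{t.suff}]
Write $d\mu=\delta^{s-n}\,dx$. Suppose first that $p=1$, so that $s/q=n-1+\beta$
and $n/q\ge n-1$. By Lemma~\ref{l.mass},
\[
\mu(Q)^{1/q}\lesssim
\ell(Q)^{n-1}\rho(Q)^\beta\Bigl(\frac{\ell(Q)}{\rho(Q)}\Bigr)^{n/q-(n-1)}
\le\ell(Q)^{n-1}\rho(Q)^\beta .
\]
Apply Lemma~\ref{l.dec} to $|f|$. Using (A) with the triangle inequality, then (C)
with Lemma~\ref{l.cube}, and finally (B), we obtain
\[
\|f\|_{L^q(\mu)}\le\sum_{Q\in\D}a_Q\,\mu(Q)^{1/q}
\lesssim\sum_{Q\in\D}\int_Q|\nabla u_Q|\,\delta^\beta\,dx
\le\int_{\R^n}|\nabla f|\,\delta^\beta\,dx .
\]
This is the claim for $p=1$.

For $p>1$, let $p'=p/(p-1)$ and define $q_1$ and $\beta_1$ by
\[
\frac1{q_1}=\frac1q+\frac1{p'},\qquad\beta_1=\frac\beta p+\frac{s-n}{p'} .
\]
The bounds $p\le q\le p^*$ give $1\le q_1\le n/(n-1)$. Moreover,
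\[
q_1(n-1+\beta_1)=s,\qquad p^2\beta_1=(qp+p-q)\beta-(p-1)(qp+np-nq).
\]
Thus \eqref{e.extra} says that $\beta_1\le0$, and the case already proved applies
to $(q_1,1,\beta_1)$, with the same measure $\mu$. Also $|E|=0$, because
$\beta_1\le0$ implies $s\le n$, so that $\dima(E)<n$ in both alternatives.

The integral $I=\int|f|^q\,d\mu$ is finite by Lemma~\ref{l.mass}. The case $p=1$
for the Lipschitz function $|f|^{q/q_1}=|f|^{1+q/p'}$, followed by H\"older's
inequality, gives
\[
I^{1/q+1/p'}\lesssim\int_{\R^n}|f|^{q/p'}|\nabla f|\,\delta^{\beta_1}\,dx
\le I^{1/p'}\biggl(\int_{\R^n}|\nabla f|^p\,\delta^\beta\,dx\biggr)^{1/p}.
\]
If $I=0$ there is nothing to prove, and otherwise we divide by $I^{1/p'}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.cube}]
Write $\ell=\ell(Q)$ and $\rho=\rho(Q)$. Suppose that a Lipschitz function $v$ in
$Q$ takes each of the values $0$ and $a$ on a set of measure at least
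$\theta|Q|/2$. On one of these two sets $|v-\bar v|\ge a/2$, so \eqref{e.poincare}
implies
\begin{equation}\label{e.jump}
c\,a\,\ell^{n-1}\le\int_Q|\nabla v|\,dx,\qquad c=\frac{\theta}{4C_n}.
\end{equation}
If $\beta\le0$, then $\rho^\beta\lesssim\delta^\beta$ in $Q$ by \eqref{e.rho}, and
it suffices to take $v=u$.

Let $\beta>0$, and fix $\lambda$ with $\dima(E)<\lambda<n-1$. For $0<\eps\le1/2$
put
\[
\psi=\min\Bigl\{\Bigl(\frac{\delta}{\eps\ell}-1\Bigr)_+,1\Bigr\},\qquad
Z=\{x\in Q:\delta(x)<2\eps\ell\}.
\]
Then $\psi=1$ in $Q\setminus Z$, and \eqref{e.volume} gives
\[
|Z|\lesssim\eps^{n-\lambda}|Q|,\qquad
\int_Q|\nabla\psi|\,dx\le\frac{|Z|}{\eps\ell}\lesssim\eps^{n-1-\lambda}\ell^{n-1}.
\]
Both powers of $\eps$ are positive. We can therefore fix $\eps$, independently of
$Q$ and $u$, so that $|Z|\le\theta|Q|/2$ and
$\int_Q|\nabla\psi|\,dx\le\frac c2\ell^{n-1}$. Now \eqref{e.jump} applies to
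$v=\psi u$, and $|\nabla v|\le\psi|\nabla u|+a|\nabla\psi|$. Hence
\[
\frac c2\,a\,\ell^{n-1}\le\int_Q\psi\,|\nabla u|\,dx
\le(\eps\rho)^{-\beta}\int_Q|\nabla u|\,\delta^\beta\,dx .
\]
The last step holds since, by \eqref{e.rho}, $\delta\ge\eps\rho$ at the points of
$Q$ where $\psi>0$.
\end{proof}

The result for open sets with a thin complement, \cite[Theorem~4.2]{LV}, is a
special case.

\begin{cor}
Let $1\le p<n$, $p\le q\le p^*$, $\beta\in\R$ and $s=\frac qp(n-p+\beta)$. If
$G\subsetneq\R^n$ is a non-empty open set with
$\dima(\R^n\setminus G)<\min\{s,n-1\}$, then \eqref{e.hs} holds for all
$f\in C_0^\infty(G)$ with $\dist(\cdot,\partial G)$ in place of $\delta$.
\end{cor}

\begin{proof}
Take $E=\R^n\setminus G$, for which $\delta=\dist(\cdot,\partial G)$ in $G$.
\end{proof}

\section{Necessary conditions}\label{s.nec}

Part (a) of the next theorem is \cite[Theorem~6.1]{LV}. Part (b) is not needed for
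Theorem~\ref{t.char}, but it costs only one more paragraph.

\begin{thm}\label{t.nec}
Let $1\le p,q<\infty$, $\beta\in\R$ and $s=\frac qp(n-p+\beta)$, and suppose that
\eqref{e.hs} holds for all $f\in C_0^\infty(\R^n)$. Then $\dima(E)<s$ in each of
the following cases:
\begin{itemize}
\item[(a)] $\beta\ge0$ and $s\ne n$;
\item[(b)] $\beta<0$, $p<n$, $p\le q<p^*$, and $E$ is compact.
\end{itemize}
\end{thm}

\begin{proof}
Fix $x\in E$ and set
\[
A(r)=r^{-s}\int_{B(x,r)}\delta^{s-n}\,dy,\qquad r>0 .
\]
Since $\delta(y)\le|y-x|$, this can be finite only if $s>0$. Choose
$\varphi\in C_0^\infty(B(0,2))$ with $\varphi=1$ in $B(0,1)$. Inequality
\eqref{e.hs} for $f(y)=\varphi((y-x)/r)$ gives
\begin{equation}\label{e.test}
A(r)^{p/q}\lesssim r^{-n-\beta}\int_{B(x,2r)}\delta^\beta\,dy .
\end{equation}

(a) As $\delta\le2r$ in $B(x,2r)$, we get $A(r)\lesssim1$, and in particular $s>0$.
If $s<n$, then Lemma~\ref{l.improve} applies. If $s>n$, then $\dima(E)\le n<s$.

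(b) From $q<p^*$ we have $s-n<\frac qp\beta<0$. Thus $\sigma=\beta/(s-n)$ satisfies
$0<\sigma<p/q\le1$. Applying H\"older's inequality to
$\delta^\beta=(\delta^{s-n})^\sigma$ in \eqref{e.test}, we find that
\begin{equation}\label{e.absorb}
A(r)\le C_0A(2r)^\tau,\qquad\tau=\sigma q/p<1,
\end{equation}
with $C_0$ independent of $x$ and $r$. Choose $R$ with $E\subset B(x,R)$. For a
test function equal to $1$ in $B(x,2R)$ the right-hand side of \eqref{e.hs} is
finite, so $A(2R)<\infty$ and $s>0$. Outside $B(x,2R)$ we have
$\delta(y)\ge|y-x|/2$. Consequently $S=\sup_{r\ge r_0}A(r)$ is finite for every
$r_0>0$. By \eqref{e.absorb}, $S\le C_0S^\tau$, whence $S\le C_0^{1/(1-\tau)}$.
This bound does not depend on $x$ or $r_0$, and Lemma~\ref{l.improve} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.char}]
Here $\beta=0$, and $q<p^*$ means both that $qp+np-nq>0$ and that $s<n$. So
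\eqref{e.extra} holds, and Theorem~\ref{t.suff} gives the sufficiency. The
necessity is Theorem~\ref{t.nec}(a).
\end{proof}

\begin{rem}
In \cite[Theorem~6.2]{LV}, part (b) is proved for $p<q$ and porous $E$, and the
need for porosity is left open. Theorems~\ref{t.suff} and~\ref{t.nec} show that for
every compact $E$, every $\beta\le0$ and $p\le q<p^*$, inequality \eqref{e.hs} is
equivalent to $\dima(E)<s$. Compactness cannot simply be omitted when $\beta<0$, by
\cite[Example~6.4]{LV}. Necessary conditions for sets that are not assumed to be
porous are also studied in \cite{PU,MS}, and we claim no priority for this
by-product.
\end{rem}

\end{document}
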